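# Analytic two-signed tableaux for every finite-valued logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caleiro, Marcos and Volpe constructed analytic two-signed tableau systems for finite-valued logics whose truth values are separated by one-variable formulas. For other logics they extend the language. We remove this hypothesis. Every $n$-valued matrix has a finite analytic two-signed calculus in its own language, with cut as the only branching rule, and this calculus polynomially simulates truth tables. Its generalized subformulas are built from formulas in $n$ variables, and $n$ is optimal for every $n\ge3$. We also determine exactly when one variable suffices, and when the ordinary subformula property can be achieved. Both properties are decidable, the second in polynomial time.

## 1. Introduction

### Setting

Fix a finite signature whose arities are at most $r$, where $r\ge1$. A formula is *compound* if it is not a variable, so constants are compound. Let $M=(A,D)$ be a matrix: $A$ is an algebra with $n$ elements, and $D\subseteq A$. The *sign* $\operatorname{sg}(a)$ is $T$ if $a\in D$ and $F$ otherwise. A valuation $v$ satisfies the signed formula $X{:}\varphi$ if $\operatorname{sg}v(\varphi)=X$.

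A *rule* has a finite set of signed premises and a finite list of alternatives, each a finite set of signed formulas. It is *sound* if every valuation satisfying the premises satisfies some alternative. A *closure rule* has no alternatives. The *cut* rule has no premises and has the alternatives $T{:}x$ and $F{:}x$. A *calculus* is a finite set of sound rules.

A tableau grows from a root set $\Gamma$ by substitution instances of rules. It is *closed* if every branch ends with a closure rule. Its size is the number of signed formulas written in it.

Let $\Theta$ be a finite set of formulas, always assumed to contain a variable. Write $\Theta[\Lambda]$ for the set of formulas obtained by substituting members of $\Lambda$ for the variables of members of $\Theta$. A calculus is *$\Theta$-analytic* if every finite unsatisfiable $\Gamma$ has a closed tableau whose formulas all lie in $\Theta[\operatorname{sub}\Gamma]$. Such a calculus is in particular complete. The case $\Theta=\{x\}$ is the *subformula property*.

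Let $\deg M$ be the least $d\geq 1$ such that $M$ has a $\Theta$-analytic calculus for some finite set $\Theta$ of formulas in $x_1,\dots,x_d$. Throughout, $N=|\operatorname{sub}\Gamma|$ and $k$ is the number of variables of $\Gamma$. Implied constants depend only on $M$.

### Previous results

The matrix $M$ is *separable* (or *monadic*) if for all $a\ne b$ some one-variable formula $\theta$ has $\operatorname{sg}\theta(a)\ne\operatorname{sg}\theta(b)$.

* Caleiro, Marcos and Volpe [5] give analytic two-signed tableaux for separable matrices, so these have degree 1. Their cut-based systems generalize the system KE of [6]. With $s+1$ separators, their proofs have size $O(N(s+1)2^{k(s+1)})$, where $2^{s+1}\ge n$. Non-separable matrices, such as the Gödel matrices $G_n$ for $n\ge4$, are handled by adding connectives.
* Under the same kind of hypothesis, analytic calculi are known for non-deterministic and partial matrices. These are due to Avron, Ben-Naim and Konikowska [1] and to Caleiro and Marcelino [4, 10].
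* Shoesmith and Smiley [11, Theorem 19.12] use separators with parameters to give every finite matrix a finite multiple-conclusion axiomatization. That theorem does not provide analyticity.
* Greati, Greco, Marcelino, Palmigiano and Rivieccio [7, §5.2] point out this gap. They obtain analytic calculi for some non-separable three-valued matrices by ad hoc arguments.

Calculi with a sign for each truth value exist for all finite matrices [2]. Here we allow only the two classical signs and the given connectives.

### New results

**Theorem A.** From any $n$-valued matrix one can compute a finite set $\Theta$ of formulas in $n$ variables and a $\Theta$-analytic calculus consisting of cut and closure rules. Every finite unsatisfiable $\Gamma$ has a closed tableau within $\Theta[\operatorname{sub}\Gamma]$ whose branches have length $O(N)$ and whose size is $O(N^n n^k)$.

A truth table has $Nn^k$ entries, so this is a polynomial simulation.

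**Theorem B.** For every $n\ge3$ there is an $n$-valued matrix of degree exactly $n$.

The lower bound covers all calculi as defined above, with or without cut.

The third theorem gives the exact condition that replaces separability. For elements of a matrix $B$, write $a\equiv_B b$ if $\operatorname{sg}\theta(a,\bar c)=\operatorname{sg}\theta(b,\bar c)$ for all formulas $\theta$ and all tuples $\bar c$ in $B$. This is the Leibniz congruence [3]. Put $B^*=B/{\equiv_B}$, and call $B$ *reduced* if $\equiv_B$ is equality. The matrix $M^*$ is reduced and has the same satisfiable sets and sound rules as $M$. So there is no loss in assuming that $M$ is reduced.

We treat two cases together.

* In the *unary case*, $\Theta_0$ is a finite set of formulas in $x$ that contains $x$ and represents every unary term operation of $A$.
* In the *subformula case*, $\Theta_0=\{x\}$.

Write $a\approx b$ if $\operatorname{sg}\theta(a)=\operatorname{sg}\theta(b)$ for all $\theta\in\Theta_0$. Call the $\approx$-classes *colours*. Let $E=\{(a,b):a\approx b\}$, and let $\Delta$ be the diagonal of $A^2$. A pair in $E$ has the colour of its entries. Connectives act on pairs coordinatewise. For $S\subseteq E$ put
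$$\operatorname{Op}(S)=E\cap\{f(e_1,\dots,e_q): f\text{ a connective},\ e_1,\dots,e_q\in S\}.$$

**(C1)** The decreasing sequence $E_0=E$, $E_{j+1}=\Delta\cup\operatorname{Op}(E_j)$ reaches $\Delta$.

For $\Delta\subseteq S\subseteq E$, let $S^+$ be the least superset of $S$ with $\operatorname{Op}(S^+)\subseteq S^+$. An *$S$-translation* is a map $z\mapsto f(e_1,\dots,z,\dots,e_q)$ on $A^2$ whose other arguments lie in $S^+$.

For $e,e'\in S$, say that $e'$ *dominates $e$ in $S$* if the following holds for all $S$-translations $\gamma_1,\dots,\gamma_\ell$ with $\ell\ge0$. If $e,\gamma_1e,\dots,\gamma_\ell\cdots\gamma_1e$ all lie in $E$, then $\gamma_\ell\cdots\gamma_1e'$ lies in $E$ and has the same colour as $\gamma_\ell\cdots\gamma_1e$.

**(C2)** Starting from $S=E$, one can reach $\Delta$ by repeatedly deleting an element of $S\setminus\Delta$ that is dominated in $S$ by another element.

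**Theorem C.** Let $M$ be a reduced $n$-valued matrix.

1. $\deg M=1$ if and only if (C1) and (C2) hold in the unary case.
2. $M$ has a calculus with the subformula property if and only if (C1) and (C2) hold in the subformula case.
3. When the conditions hold, there is a $\Theta_0$-analytic calculus of cut and closure rules with analytic proofs of size $O(Nn^k)$.
4. Given the truth tables of any finite matrix, the property in (1) is decidable in exponential time, and the property in (2) in polynomial time.

Separability is the special case $E=\Delta$ of (1). There, (3) lowers the base $2^{s+1}$ of [5] to $n$. Section 6 shows that separability is not necessary in general. It is necessary when some compound formula defines the identity.

Our matrices are deterministic. This restriction is needed in Theorem A, since some finite non-deterministic matrices have no finite multiple-conclusion axiomatization at all [8, 10]. The only substantial external result we use is a theorem of Larose, Loten and Tardif [9], stated in Section 5.3.

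## 2. Types and ranks

For a nonempty tuple $\bar a$ in $A$, let $\langle\bar a\rangle$ be the submatrix it generates. Define its *type* and *rank* by
$$\operatorname{tp}(\bar a)=\{\theta(\bar x):\theta(\bar a)\in D\},\qquad \operatorname{rk}(\bar a)=|\langle\bar a\rangle^*|\in\{1,\dots,n\}.$$

**Lemma 1.**

(a) If $\operatorname{tp}(\bar a)=\operatorname{tp}(\bar b)$, then $[t(\bar a)]\mapsto[t(\bar b)]$ is an isomorphism of matrices $\langle\bar a\rangle^*\to\langle\bar b\rangle^*$.

(b) If $B\subseteq C$ are submatrices of $M$, then $|B^*|\le|C^*|$. If equality holds, the quotient map $B\to B^*$ extends to a sign-preserving homomorphism $C\to B^*$.

*Proof.* (a) Every element of $\langle\bar a\rangle$ is a term in $\bar a$. So $t(\bar a)\equiv t'(\bar a)$ in $\langle\bar a\rangle$ exactly when, for every $\theta$, the type contains both or neither of $\theta(t,\bar x)$ and $\theta(t',\bar x)$. This condition depends only on the type, and so does the sign of $t(\bar a)$.

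(b) The restriction of $\equiv_C$ to $B$ is contained in $\equiv_B$. Hence
$$|B^*|\le|B/{\equiv_C}|\le|C^*|.$$
If equality holds, the two congruences agree on $B$, and $B$ meets every class of $\equiv_C$. Inclusion then induces an isomorphism $B^*\to C^*$. Compose its inverse with the quotient map $C\to C^*$. ∎

By (a), we may identify the matrices $\langle\bar a\rangle^*$, for all tuples $\bar a$ of a type $\tau$, with a single matrix $M_\tau$. In particular, rank depends only on type.

Let $\bar a$ have type $\tau$. If $\operatorname{tp}(\bar a,b)=\operatorname{tp}(\bar a,t(\bar a))$ for some formula $t$, put
$$\operatorname{val}(b/\bar a)=[t(\bar a)]\in M_\tau .$$
By the definition of the Leibniz congruence, this does not depend on $t$. Given $\tau$, the value determines $\operatorname{tp}(\bar a,b)$ and is determined by it.

**Lemma 2.** Let $\bar a$ have type $\tau$, and suppose $\operatorname{rk}(\bar a,\bar b)=\operatorname{rk}(\bar a)$. Then $\operatorname{val}(\cdot/\bar a)$ is a sign-preserving homomorphism $\langle\bar a,\bar b\rangle\to M_\tau$. Consequently $\operatorname{tp}(\bar a,\bar b)$ is determined by $\tau$ and the values $\operatorname{val}(b_i/\bar a)$.

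*Proof.* Let $\pi$ be the homomorphism from Lemma 1(b). It preserves signs, so the type of a tuple is determined by its image under $\pi$. Thus $\pi(c)=[t(\bar a)]$ implies $\operatorname{tp}(\bar a,c)=\operatorname{tp}(\bar a,t(\bar a))$. Hence $\pi(c)=\operatorname{val}(c/\bar a)$ for every $c\in\langle\bar a,\bar b\rangle$. ∎

Call $M$ *$d$-local* if two tuples of equal length have the same type whenever all their corresponding subtuples of length at most $d$ do.

**Lemma 3.** Every $n$-valued matrix is $n$-local.

*Proof.* Suppose that $\bar a$ and $\bar b$ agree in type on all subtuples of length at most $n$. A tuple has at most $n$ distinct entries. By Lemma 1(b), its rank is therefore the largest rank of a subtuple of length at most $n$. So $\bar a$ and $\bar b$ have the same rank $\rho$.

Choose a nonempty index set $I$ of least size with $\operatorname{rk}(\bar a_I)=\rho$. Then $|I|\le n$, and $I$ is also an index set of least size with $\operatorname{rk}(\bar b_I)=\rho$.

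Suppose $|I|<n$. Then $\operatorname{tp}(\bar a_I,a_l)=\operatorname{tp}(\bar b_I,b_l)$ for every $l$. So $\operatorname{val}(a_l/\bar a_I)=\operatorname{val}(b_l/\bar b_I)$, and Lemma 2 gives $\operatorname{tp}(\bar a)=\operatorname{tp}(\bar b)$.

Suppose $|I|=n$. By minimality, each of $\bar a_I$ and $\bar b_I$ lists $A$ without repetition. Given $l\notin I$, take $i\in I$ with $a_l=a_i$, and put $J=(I\setminus\{i\})\cup\{l\}$. Then $\operatorname{rk}(\bar b_J)=\operatorname{rk}(\bar a_J)=\rho$. By minimality $\bar b_J$ has no repetition, so $b_l=b_i$. Thus $\bar a$ and $\bar b$ arise from $\bar a_I$ and $\bar b_I$ by the same repetitions, and they have the same type. ∎

## 3. Proof of Theorem A

We prove the theorem with $d$ variables in place of $n$ for every $d$-local matrix. By Lemma 3 this suffices.

The idea is to evaluate the subformulas of $\Gamma$ relative to a short tuple of subformulas, used as parameters. When the evaluation fails, the failure supplies parameters of higher rank. This can happen at most $n-1$ times on a branch.

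### The calculus

Let $\Theta$ be a finite set of formulas in $x_1,\dots,x_d$ that contains $x_1$ and represents every $d$-ary term operation. It can be computed by closing the projections under the connectives. A *signing* of a set of formulas gives each member exactly one sign.

A *template* is a tuple of one of the forms
$$(x_1,\dots,x_\ell),\qquad (x_1,\dots,x_\ell,\ y_1,\dots,y_q,\ f(y_1,\dots,y_q)),$$
where $1\le\ell\le nr+1$ and $f$ is a connective. The calculus consists of:

* cut;
* the closure rule with premises $T{:}x$ and $F{:}x$;
* for each template $\bar\xi$, every unsatisfiable signing of $\Theta[\bar\xi]$, taken as a closure rule.

It is finite, sound and computable.

Let $\Gamma$ be unsatisfiable. If it contains a formula with both signs, we close at once. Otherwise we cut only on formulas that are not yet on the branch. Then no branch ever contains a formula with both signs.

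Say that $\bar a$ *realizes* a tuple of formulas $\bar\psi$ on a branch if the branch contains
$$\operatorname{sg}\theta(a_{i_1},\dots,a_{i_d}):\theta(\psi_{i_1},\dots,\psi_{i_d})$$
for all $\theta\in\Theta$ and all indices $i_1,\dots,i_d$. By $d$-locality, all realizers have the same type. We call it the type of $\bar\psi$ on the branch. Subtuples of a realizer realize the corresponding subtuples of $\bar\psi$.

Let $\bar\psi$ be a substitution instance of a template $\bar\xi$. To *ask* $\bar\psi$ is to cut successively on all members of $\Theta[\bar\psi]$ that are not yet on the branch. Each resulting branch induces a signing of $\Theta[\bar\xi]$. If this signing is unsatisfiable, we close the branch. Otherwise some valuation $w$ satisfies it, and $w(\bar\xi)$ realizes $\bar\psi$. The type of $w(\bar\xi)$ is the *answer*.

Asking adds $O(1)$ formulas to the tableau. Distinct surviving branches have distinct answers.

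### The strategy

List $\operatorname{sub}\Gamma$ as $\varphi_1,\dots,\varphi_N$, with subformulas first. Ask $(\varphi_1)$. On each surviving branch, begin a *pass* with *base* $P=(\varphi_1)$.

Suppose the base $P$ has type $\tau$ and rank $\rho$ on the branch. The pass treats $i=1,\dots,N$ in order, as follows.

1. If $\varphi_i$ is a variable, ask $(P,\varphi_i)$. If $\varphi_i=f(\bar\psi)$, ask $(P,\bar\psi,\varphi_i)$, using the template for $f$.
2. If the answer has rank $\rho$, record $g(\varphi_i)=\operatorname{val}(b/\bar a)\in M_\tau$, where $(\bar a,b)$ realizes $(P,\varphi_i)$.
3. If the answer has larger rank, abort the pass. Begin a new pass, with base $(P,\varphi_i)$ in the variable case and $(P,\bar\psi)$ in the compound case.

In the compound case the answer has a realizer of the form $(\bar a,\bar b,f(\bar b))$. So in both cases the new base has the rank of the answer, which exceeds $\rho$. Hence each branch has at most $n$ passes, and bases have length at most $1+(n-1)r\le nr$. Thus the required templates exist, all formulas lie in $\Theta[\operatorname{sub}\Gamma]$, and every branch has length $O(N)$.

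### Every branch closes

Suppose some branch completes a pass. For $\varphi_i=f(\psi_1,\dots,\psi_q)$, take a realizer $(\bar a,\bar b,f(\bar b))$ of the tuple asked at step $i$. Since $(\bar a,b_j)$ realizes $(P,\psi_j)$, we have $\operatorname{val}(b_j/\bar a)=g(\psi_j)$. Lemma 2 gives
$$g(\varphi_i)=f(g(\psi_1),\dots,g(\psi_q))\quad\text{in }M_\tau .$$
It also shows that, for every $i$, the sign of $g(\varphi_i)$ is the sign of $\varphi_i$ on the branch.

Now $M_\tau$ is a sign-preserving quotient of a submatrix of $M$. Lift $g(p)$ to that submatrix for each variable $p$. The resulting valuation satisfies $\Gamma$, a contradiction. So every branch closes.

### Size

It suffices to count the nodes at which a question is asked during a pass. Such a node is determined by the preceding answers. We claim that these answers are determined by:

* the positions at which earlier passes aborted, together with the current position;
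* the type of the current base;
* the most recently recorded value of each variable that has one.

The positions determine the bases as tuples of formulas. They also determine the pass in which each variable was last recorded. Earlier bases are initial segments of the current one, so their types are determined. This gives the initial answer and all aborting answers.

The last recorded value of a variable $p$ gives the type of $(P',p)$, where $P'$ was the base at that time. By restriction, it gives all earlier non-aborting answers at $p$. Finally, within each pass, the non-aborting answers at compound formulas follow inductively by Lemma 2. This proves the claim.

The three items can be chosen in $O(N^n)$, $O(1)$ and at most $n^k$ ways, respectively. Theorem A follows. ∎

**Multiple-conclusion form.** Read a closure rule with $T$-part $\Phi$ and $F$-part $\Psi$ as the Hilbert rule $\Phi/\Psi$. These rules form a finite $\Theta$-analytic multiple-conclusion axiomatization in the sense of [7, 10].

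To see this, let $\Phi_0\rhd\Psi_0$ be a valid finite consecution, and put $\Xi=\Theta[\operatorname{sub}(\Phi_0\cup\Psi_0)]$. Suppose it has no derivation inside $\Xi$. Extend $\Phi_0$ to a maximal $\Omega\subseteq\Xi$ from which $\Psi_0$ has no such derivation. Then $\Omega\cap\Psi_0=\varnothing$, and every rule instance inside $\Xi$ with premises in $\Omega$ has a conclusion in $\Omega$. Give $\Omega$ the sign $T$ and $\Xi\setminus\Omega$ the sign $F$. This selects a branch of the tableau above that cannot close, a contradiction.

So the Shoesmith–Smiley theorem holds with analyticity for every finite matrix.

## 4. A lower-bound lemma and the proof of Theorem B

A map $u$ from formulas to $A$ *respects* a compound formula $f(\bar\psi)$ if $u(f(\bar\psi))=f(u(\bar\psi))$.

**Lemma 4.** For every calculus and every finite $\Theta$ there is a number $K$ with the following property. Let $\Lambda$ be finite and closed under subformulas. Let $\mathcal U$ be a set of maps $\Lambda\to A$ such that:

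(i) for $\theta\in\Theta$ and $\bar\varphi$ in $\Lambda$, the sign of $\theta(u(\bar\varphi))$ does not depend on $u\in\mathcal U$;

(ii) any $K$ or fewer compound members of $\Lambda$ are all respected by some $u\in\mathcal U$.

Let $Z$ be the set of all signed formulas $\operatorname{sg}\theta(u(\bar\varphi)):\theta(\bar\varphi)$ arising in (i). Then no tableau with root contained in $Z$ and formulas in $\Theta[\Lambda]$ is closed.

*Proof.* Let $c$ bound the number of subformulas of a member of $\Theta$. Let $b\ge2$ bound the total number of subformulas in a rule. Put $K=b(c+1)$.

Extend each $u\in\mathcal U$ to all formulas, so that it respects every compound formula outside $\Lambda$. If $u$ respects $\theta'(\bar\varphi)$ for each compound subformula $\theta'$ of $\theta$, then $u(\theta(\bar\varphi))=\theta(u(\bar\varphi))$. So (ii) yields the following:

> For any $b$ or fewer members of $Z$, and any $b$ or fewer further compound formulas, some $u$ gives the former their signs and respects the latter.

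In particular, $Z$ gives each member of $\Theta[\Lambda]$ exactly one sign.

Consider an instance of a rule, under a substitution $\sigma$, with premises in $Z$ and formulas in $\Theta[\Lambda]$. Choose $u$ that agrees with $Z$ on the formulas of this instance and respects $\sigma\chi$ for every compound subformula $\chi$ of the rule. The valuation defined by $w(x)=u(\sigma x)$ satisfies $w(\chi)=u(\sigma\chi)$ for every subformula $\chi$ of the rule. It satisfies the premises, so by soundness it satisfies some alternative. The instance of that alternative is contained in $Z$.

Thus every tableau as in the statement has a branch that stays inside $Z$ and is not closed. ∎

*Proof of Theorem B.* Let $A=\{0,\dots,n-1\}$ and $D=\{n-1\}$, with one $n$-ary connective
$$f(a_0,\dots,a_{n-1})=\begin{cases}n-1&\text{if }(a_0,\dots,a_{n-1})=(0,1,\dots,n-1),\\ a_0&\text{otherwise.}\end{cases}$$
By induction, a formula with fewer than $n$ variables always takes the value of its leftmost variable.

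Suppose there is a $\Theta$-analytic calculus, with $\Theta$ in fewer than $n$ variables. Take $K$ from Lemma 4 and put $L=K+1$. Define
$$t_0=p_0,\qquad t_{i+1}=f(t_i,\dots,t_i),$$
$$\alpha=f(t_0,p_1,\dots,p_{n-1}),\qquad \beta=f(t_L,p_1,\dots,p_{n-1}).$$
The formulas $t_L$ and $t_0$ always have the same value. So $\Gamma=\{T{:}\alpha,\ F{:}\beta\}$ is unsatisfiable.

For $1\le j\le L$, define $u_j$ on $\Lambda=\operatorname{sub}\Gamma$ by
$$u_j(p_i)=i,\qquad u_j(t_i)=\begin{cases}0&i<j,\\1&i\ge j,\end{cases}\qquad u_j(\alpha)=n-1,\qquad u_j(\beta)=1.$$
The map $u_j$ respects every compound member of $\Lambda$ except $t_j$. This gives (ii).

Since $n\ge3$, both $0$ and $1$ are undesignated. So all the $u_j$ induce the same signs on $\Lambda$. Members of $\Theta$ define projections, so (i) holds. Also $\Gamma\subseteq Z$.

By Lemma 4, $\Gamma$ has no closed tableau within $\Theta[\Lambda]$, a contradiction. Hence $\deg M\ge n$, and Theorem A gives equality. ∎

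## 5. Proof of Theorem C

Let $M$ be reduced, and fix one of the two cases.

A *coloured set* $(\Lambda,\lambda)$ is a finite subformula-closed set with a colour $\lambda(\varphi)$ for each member. Let $G$ be a set of compound members of $\Lambda$. A *$G$-solution* is a map $u:\Lambda\to A$ that respects all members of $G$ and has $u(\varphi)\in\lambda(\varphi)$ for all $\varphi\in\Lambda$.

The coloured set is *$K$-solvable* if it has a $G$-solution whenever $|G|\le K$. It is *solvable* if some valuation gives every member its colour. We use the following intermediate property.

**(Bd)** There is $K\ge1$ such that every $K$-solvable coloured set is solvable.

### 5.1 Analyticity is equivalent to (Bd)

**Lemma 5.** In the unary case, $\deg M=1$ implies (Bd). In the subformula case, a calculus with the subformula property implies (Bd). Conversely, in either case, (Bd) yields a calculus as in Theorem C(3).

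*Proof.* Take a $\Theta$-analytic calculus with $\Theta$ in the single variable $x$, where $\Theta=\{x\}$ in the subformula case. Put $\Theta'=\Theta[\operatorname{sub}\Theta_0]$. In both cases, values of the same colour give the same sign to each member of $\Theta'$. Take $K$ from Lemma 4 for $\Theta'$.

Let $(\Lambda,\lambda)$ be $K$-solvable. Let $\mathcal U$ consist of all maps $\Lambda\to A$ with the prescribed colours. Then (i) and (ii) hold. Let $\Gamma$ be the part of $Z$ on $\Theta_0[\Lambda]$. Since $\Theta[\operatorname{sub}\Gamma]\subseteq\Theta'[\Lambda]$, the set $\Gamma$ has no closed analytic tableau. So $\Gamma$ is satisfiable. A valuation satisfying it gives every member of $\Lambda$ its colour.

Conversely, assume (Bd) with constant $K$. Take cut and the closure rule with premises $T{:}x$ and $F{:}x$. Add as closure rules all unsatisfiable signings of $\Theta_0[\Xi]$, where $\Xi$ is subformula-closed and $|\Xi|\le K(r+1)$. Up to renaming variables, there are finitely many of these.

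*Claim.* If $\Lambda$ is finite and subformula-closed, every unsatisfiable signing of $\Theta_0[\Lambda]$ contains an instance of a closure rule.

If for some $\varphi\in\Lambda$ the signs on $\Theta_0[\varphi]$ describe no colour, use $\Xi=\{x\}$. Otherwise the signing describes an unsolvable colouring. So some $G$ with $|G|\le K$ has no $G$-solution.

Let $W$ consist of $G$ and the immediate subformulas of its members. For $\varphi\in W\setminus G$, let $\chi_\varphi$ be a fresh variable. For $\varphi=f(\psi_1,\dots,\psi_q)\in G$, put $\chi_\varphi=f(\chi_{\psi_1},\dots,\chi_{\psi_q})$. The set $\Xi=\{\chi_\varphi:\varphi\in W\}$ is subformula-closed and has at most $K(r+1)$ members. There is a substitution sending each $\chi_\varphi$ to $\varphi$.

Pull the signing back to $\Theta_0[\Xi]$. If a valuation $w$ satisfied the result, the map $\varphi\mapsto w(\chi_\varphi)$ would extend to a $G$-solution. So the pulled-back signing is a closure rule. This proves the claim.

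Now let $\Gamma$ be unsatisfiable. We may assume that no formula occurs in it with both signs. List its subformulas as $\varphi_1,\dots,\varphi_N$, with subformulas first. At step $i$, cut on the members of $\Theta_0[\varphi_i]$ that are not yet on the branch, and close every branch that can be closed.

By the claim, the surviving branches carry distinct satisfiable signings of $\Theta_0[\varphi_1,\dots,\varphi_i]$. There are at most $n^k$ such signings. No branch survives step $N$. The total size is $O(Nn^k)$. ∎

It remains to prove that (Bd) is equivalent to the conjunction of (C1) and (C2), and to bound the cost of testing these conditions.

### 5.2 Necessity of (C1)

**Lemma 6.** (Bd) implies (C1).

*Proof.* Suppose the sequence $E_j$ stabilizes at $E_\infty\ne\Delta$. Given $K$, we construct a coloured set that is $K$-solvable but not solvable.

For each $e\in E_\infty\setminus\Delta$, fix a presentation $e=f(e_1,\dots,e_q)$ with all $e_i\in E_\infty$. At least one $e_i$ lies outside $\Delta$. Take variables $z_c$ for $c\in A$ and $y_e$ for $e\in E_\infty\setminus\Delta$. Define $t_j^{(c,c)}=z_c$ for all $j$. For $e\notin\Delta$, define
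$$t_0^e=y_e,\qquad t_{j+1}^e=f(t_j^{e_1},\dots,t_j^{e_q}).$$

Let $v_1,v_2$ be valuations with $v_1(z_c)=v_2(z_c)=c$ and $(v_1(y_e),v_2(y_e))=e$. Then $(v_1(t_j^e),v_2(t_j^e))=e$ for all $j$.

The *height* of a formula containing a $y$-variable is the greatest depth at which one occurs. For $e\notin\Delta$, the formula $t_j^e$ has height $j$. On formulas in the variables $z_c$ alone, $v_1$ and $v_2$ agree.

Let $\Psi$ be a finite set of formulas in $n+1$ variables that contains those variables and represents all $(n+1)$-ary term operations. Let $\delta$ bound the depth of its members. Put $L=\delta+K+1$. Fix $(a,b)\in E_\infty\setminus\Delta$, and put $t=t_L^{(a,b)}$. Let $\Lambda$ consist of all subformulas of the formulas
$$\psi(\bar z,y_e)\quad\text{and}\quad\psi(\bar z,t)\qquad(\psi\in\Psi,\ e\in E_\infty\setminus\Delta).$$

For $\delta<j\le L$, let $u_j$ agree with $v_2$ on formulas of height at least $j$, and with $v_1$ elsewhere.

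A member of $\Lambda$ of height greater than $j$ is either some $t_i^e$ with $i>j$, or $\psi'(\bar z,t)$ with $\psi'$ compound. Each of its immediate subformulas has height at least $j$ or contains no $y$-variable. Hence $u_j$ respects every compound member of $\Lambda$, except possibly those of height exactly $j$.

The maps $u_j$ differ only on formulas of height strictly between $\delta$ and $L$. These have the form $t_i^e$, and on them $v_1$ and $v_2$ have the same colour. So all the $u_j$ induce the same colouring $\lambda$. There are $K+1$ choices of $j$, so $(\Lambda,\lambda)$ is $K$-solvable.

Suppose a valuation $v$ solves it, and put $\bar c=v_1(\bar z)$. Colours determine signs, so
$$\operatorname{tp}(v(\bar z),v(y_e))=\operatorname{tp}(\bar c,v_1(y_e)),\qquad \operatorname{tp}(v(\bar z),v(t))=\operatorname{tp}(\bar c,b).$$
The tuple $\bar c$ lists $A$ and $M$ is reduced, so these types have rank $n$. By Lemma 1(a), the map $\eta:c\mapsto v(z_c)$ is an automorphism of $M$, with $v(y_e)=\eta(v_1(y_e))$ and $v(t)=\eta(b)$.

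Thus $v=\eta\circ v_1$ on the variables of $t$, which gives $v(t)=\eta(a)$. This contradicts $a\ne b$. ∎

### 5.3 Reduction to finite duality

A finite relational structure has *finite duality* if it has a finite complete set of homomorphism obstructions. Equivalently, there is $K'\ge1$ such that a finite system of constraints over its relations is satisfiable whenever every subsystem of at most $K'$ constraints is. The structure is a *core* if all its endomorphisms are bijective.

In a relational structure, $e'$ *dominates* $e$ if replacing any one occurrence of $e$ by $e'$ in a tuple of a relation gives a tuple of the same relation.

**Theorem (Larose, Loten and Tardif [9]).** A finite core $\mathbb B$ with finitely many relations has finite duality if and only if $\mathbb B^2$ *dismantles to its diagonal*. This means that the diagonal can be reached by repeatedly deleting an off-diagonal element dominated by another element of the current induced substructure. If so, every maximal sequence of such deletions reaches the diagonal.

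Call a formula *linear* if no variable occurs twice in it. For a linear formula $t$ whose variables are exactly $x_1,\dots,x_q$, with $q\ge1$, and for $\bar a\in A^q$, put
$$R_{t,\bar a}=\{\bar b\in A^q: s(\bar b)\approx s(\bar a)\text{ for every subformula }s\text{ of }t\}.$$
Let $\mathbb B_H$ be the structure on $A$ with all relations $R_{t,\bar a}$ for which $t$ has depth at most $H$. There are finitely many such relations.

**Lemma 7.**

(a) (Bd) implies that every $\mathbb B_H$ has finite duality.

(b) If $E_h=\Delta$, and $\mathbb B_H$ has finite duality for some $H>h$, then (Bd) holds.

*Proof.* (a) Let $K$ witness (Bd). Take a finite system of constraints in which any $\max(K,2)$ or fewer are jointly satisfiable. For each constraint $R_{t,\bar a}(\bar y)$ and each subformula $s$ of $t$, put $s(\bar y)$ into $\Lambda$, with the colour of $s(\bar a)$. Any two constraints are jointly satisfiable, so no formula receives two colours.

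Given $G$ with $|G|\le K$, choose for each member of $G$ a constraint that produced it. A valuation satisfying these constraints gives the right colours to the members of $G$ and their immediate subformulas. Giving the other members of $\Lambda$ arbitrary values of the right colours yields a $G$-solution.

By (Bd), the coloured set is solvable. A valuation solving it satisfies all the constraints.

(b) Let $K'$ witness finite duality. Let $c$ bound the number of subformula occurrences in a formula of depth at most $H$. Let $(\Lambda,\lambda)$ be $cK'$-solvable.

For $\varphi\in\Lambda$, form $\varphi^\circ$ by replacing each subformula occurrence at depth exactly $h+1$ with a fresh variable. Use different fresh variables for different occurrences and for different $\varphi$. Let $C_\varphi$ be the following constraint: every subformula occurrence in $\varphi^\circ$ takes a value in the colour of the corresponding subformula of $\varphi$.

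Any $K'$ or fewer of these constraints are jointly satisfiable. Indeed, let $G$ consist of the compound formulas occurring at depth at most $h$ in the formulas concerned, and take a $G$-solution $u$. Use $u$ on the original variables. Give each fresh variable the $u$-value of the formula it replaces.

In particular, each $C_\varphi$ is satisfiable. So it is either variable-free and true, or a constraint over a relation of $\mathbb B_H$. By finite duality, some valuation $v$ satisfies every $C_\varphi$.

We show by induction on $\varphi\in\Lambda$ that $v(\varphi)\in\lambda(\varphi)$. For a variable, this is $C_\varphi$.

Let $\varphi$ be compound. Take an occurrence $\psi$ at depth $j$ in $\varphi$, where $1\le j\le h+1$, and let $\psi'$ be its counterpart in $\varphi^\circ$. Both $v(\psi')$ and $v(\psi)$ have colour $\lambda(\psi)$, by $C_\varphi$ and the induction hypothesis respectively. We claim that
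$$(v(\psi'),v(\psi))\in E_{h+1-j}.$$
This follows by downward induction on $j$. For $j=h+1$, it says that the pair lies in $E$. For smaller $j$, the pair lies in $\Delta$ if $\psi$ is a variable, and in $\operatorname{Op}(E_{h-j})$ otherwise.

For $j=1$ the pairs lie in $E_h=\Delta$. Hence $v(\varphi)=v(\varphi^\circ)\in\lambda(\varphi)$. ∎

**Lemma 8.** For all sufficiently large $H$, the structure $\mathbb B_H$ has finite duality if and only if (C2) holds. Moreover, (C2) can be tested by deleting dominated elements in any order.

*Proof.* We first show that $\mathbb B_H$ is a core for large $H$. Take $H$ so large that every $n$-ary term operation has a representative of depth at most $H$. Let $\eta$ be an endomorphism of $\mathbb B_H$. Then $\operatorname{sg}t(\eta\bar a)=\operatorname{sg}t(\bar a)$ for every linear $t$ of depth at most $H$. By identifying variables, the same holds without linearity.

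If $\bar c$ lists $A$, it follows that $\operatorname{tp}(\eta\bar c)=\operatorname{tp}(\bar c)$. This type has rank $n$, so Lemma 1(a) shows that $\eta$ is injective. Thus $\mathbb B_H$ is a core.

Next we compare the two notions of domination. Let $\Delta\subseteq S\subseteq E$. For a linear formula $t$ and a tuple $\bar e$ from $S$, call $(t,\bar e)$ *good* if $s(\bar e)\in E$ for every subformula $s$ of $t$. Two facts follow from the definitions.

* The tuple $\bar e$ belongs to the relation $R_{t,\bar a}$ of $\mathbb B_H^2$ exactly when $(t,\bar e)$ is good and each $s(\bar e)$ has the colour of $s(\bar a)$.
* $S^+$ is the set of values $t(\bar e)$ with $(t,\bar e)$ good.

Changing one entry $e$ of a good $(t,\bar e)$ affects only the subformulas on the path from that variable to the root. Their values arise from $e$ by successive $S$-translations. Conversely, every sequence of $S$-translations that keeps $e$ inside $E$ arises in this way: represent the side arguments by good formulas in disjoint variables.

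So $e'$ dominates $e$ in $S$, in the sense of Section 1, exactly when it does so in the substructure of $\mathbb B_H^2$ induced on $S$ for every $H$. A failure of domination persists as $H$ grows, and there are finitely many triples $(S,e,e')$. Hence the two notions coincide for all sufficiently large $H$.

Finally, a pair outside $E$ occurs in no tuple of any relation of $\mathbb B_H^2$. It can therefore be deleted at once, and its presence does not affect domination among the other pairs. It dominates no pair in $E$, as the relations with $t=x_1$ show.

Thus $\mathbb B_H^2$ dismantles to its diagonal exactly when (C2) holds. Both assertions now follow from the theorem of [9]. ∎

### 5.4 Conclusion of the proof

If (Bd) holds, Lemma 6 gives (C1), and Lemmas 7(a) and 8 give (C2). If (C1) and (C2) hold, Lemmas 8 and 7(b) give (Bd). With Lemma 5, this proves parts (1)–(3).

For part (4), first compute $M^*$. This takes polynomial time: repeatedly refine the partition by sign until it is compatible with changing one argument of a connective.

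The tables of $A^2$ have size quadratic in the input. So, given $\approx$, the sets $E_j$ and $S^+$ are computable in polynomial time. Testing domination is a reachability problem in $A^2\times A^2$, with polynomially many translations. At most $n^2$ deletions occur, and by Lemma 8 their order is irrelevant. Hence (C1) and (C2) can be tested in polynomial time once $\approx$ is known.

In the subformula case, $\approx$ is equality of sign. In the unary case, it is found in exponential time by generating the at most $n^n$ unary term operations. ∎

## 6. Consequences

**Corollary 9.** Let $M$ be reduced, and suppose some compound formula in one variable defines the identity. Then $\deg M=1$ if and only if $M$ is separable.

*Proof.* In the unary case, $E$ is preserved by every unary term operation. Let $f(s_1(x),\dots,s_q(x))$ define the identity. Then every $e\in E$ equals $f(s_1(e),\dots,s_q(e))$, and so lies in $\operatorname{Op}(E)$. Thus $E_1=E$, and (C1) holds only if $E=\Delta$. Conversely, if $E=\Delta$, both conditions hold trivially. ∎

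The hypothesis holds whenever there is an idempotent connective or an involutive negation.

**Gödel logics.** The matrix $G_n$ is the $n$-element Heyting chain with only its top element designated. We claim that $\deg G_n=2$ for $n\ge4$.

It is reduced, because the context $b\to x$ separates $a$ from $b$ when $a<b$. It is not separable, because all intermediate values generate isomorphic three-element submatrices. Since $x\wedge x$ defines the identity, Corollary 9 gives $\deg G_n\ge2$.

The signs of $x$, $\neg x$ and $x\to y$ determine which entries of a tuple are $1$ or $0$, and how the entries are ordered. This determines the type of the tuple. So $G_n$ is 2-local, and Section 3 gives $\deg G_n\le2$.

Thus the language extension used for $G_n$ in [5] is unavoidable with one-variable formulas, and unnecessary with two.

**The subformula property without separability.** Let $A=\{0,a,1\}$ and $D=\{1\}$. Put $x*y=1$ if $(x,y)=(a,1)$, and $x*y=0$ otherwise.

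This matrix is reduced, since the context $x*1$ separates $0$ from $a$. Its only unary term operations are the identity and the constant $0$, so it is not separable.

All products lie in $\{0,1\}$, so $E_1=\Delta$. Since $0$ is absorbing, $(0,0)$ dominates both $(0,a)$ and $(a,0)$. By Theorem C, the matrix has a calculus with the ordinary subformula property.

**Condition (C2) is not redundant.** Let $A=\{0,a,b,1\}$ and $D=\{1\}$. Put $x*y=1$ if $\{x,y\}=\{a,b\}$, and $x*y=0$ otherwise. This matrix is reduced. In both cases its colours are $\{0,a,b\}$ and $\{1\}$, and $E_1=\Delta$.

The pair $(a,b)$ is the only solution of $z*(b,a)=(1,1)$, and symmetrically for $(b,a)$. So neither pair can be deleted while the other remains. Hence (C1) holds and (C2) fails.

We leave open whether $\deg M$ is computable in general, and what the best exponent of $N$ in Theorem A is.
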